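\documentclass{article}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\Reads}{\mathcal{R}}
\newcommand{\suf}{\mathtt{suf}}
\newcommand{\Succ}{\mathtt{succ}}
\newcommand{\Next}{\mathtt{next}}
\newcommand{\key}{\mathtt{key}}
\newcommand{\bound}{\mathtt{bound}}
\newcommand{\low}{\mathit{low}}

\begin{document}

\title{Building string graphs and unitigs in linear time and compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{string graph} is the central data structure of overlap-based genome assembly. Its vertices are the sequencing reads, and its arcs are the suffix-prefix overlaps that are not implied by two longer overlaps. The standard ways of building it either generate implied overlaps and then discard them, or spell the labels of the arcs one character at a time. In the worst case, both take much longer than reading the input and writing the graph.

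We show that the string graph of the exact overlaps of a set of reads can be built in deterministic $O(n+e)$ time, where $n$ is the total length of the reads and $e$ is the number of arcs. The bound holds for every alphabet size $\sigma<n$, for every minimum overlap length, and whether one keeps all the overlaps between two reads or only the longest. The working space is $O(n\log\sigma+L\log n)$ bits, where $L$ is the length of a longest read. The construction is based on an index of $O(n\log\sigma)$ bits, built in $O(n)$ time, that lists the arcs leaving any read in worst-case constant time per arc, for a minimum overlap length chosen at query time.

A string graph can have $\Theta(n^2/\log^2 n)$ arcs even on a constant alphabet. We show that its unitigs can nonetheless be computed in $O(n)$ time, for all minimum overlap lengths at once.
\end{abstract}

\tableofcontents

\section{Introduction}

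A sequencing experiment returns many fragments of a genome, called \emph{reads}, and an assembler tries to recover the genome from the ways in which a suffix of one read matches a prefix of another. The graph of all such overlaps is highly redundant: if the overlaps from $U$ to $W$ and from $W$ to $V$ already place $V$ over the end of $U$, the corresponding overlap from $U$ to $V$ carries no information. Deleting such \emph{transitive} arcs leaves the \emph{string graph} of Myers~\cite{My95,My05}, whose non-branching paths, called \emph{unitigs}, are the first draft of an assembly\footnote{String graphs are defined in Section~\ref{sec:graphs}, and unitigs in Section~\ref{sec:unitigs}.}. We consider exact overlaps among $m$ reads of total length $n$ and maximum length $L$, on an alphabet of size $\sigma$, and we denote by $e$ the number of arcs of the string graph.

The longest overlaps between all pairs of reads can be computed in $O(n+m^2)$ time~\cite{GLS92}, and the transitive arcs can then be deleted as in~\cite{My05}. This route pays for every transitive arc, and there can be $\Theta(n^2/\log^2 n)$ of them even when $e\in o(n)$. Simpson and Durbin~\cite{SD10} avoid generating transitive arcs by using an FM-index. The running time of their algorithm is usually quoted as $O(n)$~\cite{SD10,FSG17}, but this is not a worst-case bound. The string graph itself can have $\Theta(n^2/\log^2 n)$ arcs (Observation~\ref{obs:size}). Moreover, the algorithm visits every node of the trie of the labels that leave a read, and this trie can have $\Theta(L)$ nodes per arc. The algorithm of Bonizzoni et al.~\cite{FSG17} shares such steps among reads, but it also grows labels one character at a time. Other constructions find overlaps by suffix sorting~\cite{GK12}, by hashing~\cite{BC14} or in external memory~\cite{LSG17}, and filter out the transitive ones. To the best of our knowledge, it has remained open whether the string graph can be built in $O(n+e)$ worst-case time, even on a constant alphabet and with no limit on space.

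A second line of work represents overlaps implicitly. Dinh and Rajasekaran~\cite{DR11} store the neighbors of a read as intervals in the sorted list of reads. The hierarchical overlap graph~\cite{CR20} encodes all longest overlaps in linear space, and it can be built in linear time~\cite{Kh21,PPCPR21}. Neither representation separates the arcs of the string graph from the transitive ones. The compressed index of D\'iaz-Dom\'inguez, Gagie and Navarro~\cite{DGN19} computes overlaps on demand, with a traversal whose cost grows with the read length, and with a minimum overlap length that is fixed at construction.

We answer the question above positively. Our first result is an index that takes $O(n\log\sigma)$ bits, that can be built in $O(n)$ time within the same space, and that, given a read and a minimum overlap length $\tau$, lists the arcs of the string graph that leave the read in worst-case constant time per arc (Theorem~\ref{thm:index}). A single index thus represents the string graphs for all values of $\tau$, much as a variable-order de Bruijn graph~\cite{BBGPS15} represents de Bruijn graphs of many orders.

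Two reads can overlap in several ways. Some assemblers keep all such overlaps~\cite{FSG17}, and others keep only the longest~\cite{SD10}. The second graph is a subgraph of the first, but obtaining it by filtering would mean paying for arcs that are not in the output. Our second result is that either graph can be built in deterministic $O(n+e)$ time and in $O(n\log\sigma+L\log n)$ bits of working space, where $e$ counts only the arcs of the graph being built (Theorem~\ref{thm:graph}). The space is $O(n\log\sigma)$ bits unless a single read is longer than $n/\log_\sigma n$. Our third result removes the term $e$ when only the unitigs are needed: in $O(n)$ time we compute a list of at most $m$ arcs that describes the unitigs for every $\tau$ (Theorem~\ref{thm:unitigs}).

The main idea is the following. The overlaps of a read $U$ propose continuations of $U$, and the arcs that leave $U$ correspond to the continuations that have no other continuation as a prefix. The continuations form one sorted list per overlap length, and we merge these lists. Whenever the merge reports an overlap with a read $W$, every list must skip the strings that extend the continuation just reported. Doing so list by list would cost $\Theta(|U|)$ time per arc. However, the lists of longer overlaps have nothing to skip, and the positions at which all other lists land \emph{depend on $W$ but not on $U$}. The state of the merge is therefore always a concatenation of pieces of $2m$ static arrays of total length less than $2n$.

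We index those arrays for range-minimum queries without storing them. Range minima have been used for output-sensitive listing in~\cite{Mu02}, and arrays whose cells are recomputed on demand have been used for the same purpose in~\cite{Sa07,BCKM20}. To recompute a cell in constant time and compact space we use two data structures of Kempa and Kociumaka~\cite{KK19,KK26}. They are needed only for the space bounds: plain suffix arrays give the same time bounds in $O(n)$ words.

\section{Definitions and preliminaries}

We use a RAM with words of $\Theta(\log n)$ bits, and all algorithms are deterministic. The output is written sequentially and does not count as working space.

\subsection{Strings and reads}\label{sec:strings}

Reads are strings on alphabet $[1..\sigma]$. We use two additional characters, $\#=0$ and $\top=\sigma+1$. We denote by $\varepsilon$ the empty string, by $\suf(W,\ell)$ the suffix of length $\ell$ of a string $W$, and by $\prec$ the lexicographic order, in which a proper prefix of a string precedes the string. We will often use two properties of this order:
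\begin{enumerate}
\item[(P1)] If $X$ and $X'$ are strings on $[1..\sigma]$, then $X$ is a prefix of $X'$ iff $X\preceq X'\prec X\top$.
\item[(P2)] If $X\preceq X'$ and $X$ is not a prefix of $X'$, then $X'$ is larger than every string with prefix $X$.
\end{enumerate}
We write $[Y,Y')$ for the set of strings $X$ such that $Y\preceq X\prec Y'$.

The input is a string $T\in[0..\sigma]^n$ that ends with $\#$, where $2\le\sigma<n$. The \emph{reads} are the maximal nonempty stretches of $T$ that contain no $\#$. We denote by $m$ their number and by $L$ their maximum length. As is customary, string graphs are defined on reads that are \emph{substring-free}: they are distinct, and none is a proper substring of another. We assume this property and we denote the set of reads by $\Reads$. Lemma~\ref{lemma:filter} shows how to enforce it within our bounds.

\begin{observation}\label{obs:few}
If the reads of length at most $\frac12\log_\sigma n$ are distinct, then $m\log n\in O(n\log\sigma)$.
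\end{observation}
\begin{proof}
There are at most $2\sqrt n$ nonempty strings of length at most $\frac12\log_\sigma n$, and $T$ contains at most $2n/\log_\sigma n$ longer reads.
\end{proof}

We can thus afford a constant number of words per read. In particular, we identify a read by its number, and we store its length and its starting position in $T$.

\subsection{Overlaps and string graphs}\label{sec:graphs}

\begin{definition}
An \emph{overlap} of a read $U$ is a pair $(V,\ell)$ such that $\ell\in[1..|U|-1]$ and $V$ is a read (possibly $U$ itself) with prefix $\suf(U,\ell)$. Its \emph{length} is $\ell$ and its \emph{extension} is $V[\ell+1..|V|]$. The overlap is \emph{maximal} if $U$ has no overlap $(V,\ell')$ with $\ell'>\ell$. It is \emph{irreducible} if the extension of no other overlap of $U$ is a prefix of its extension, and it is \emph{reducible} otherwise.
\end{definition}

An extension is never empty, since otherwise $V$ would be a proper substring of $U$.

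\begin{definition}[\cite{My05}]
Let $\tau\ge1$. The \emph{full overlap graph} with threshold $\tau$ has vertex set $\Reads$, and it has one arc from $U$ to $V$ for every overlap $(V,\ell)$ of $U$ with $\ell\ge\tau$, labeled by the extension. The \emph{simple overlap graph} contains only the arcs of maximal overlaps. An arc from $U$ to $V$ is \emph{transitive} in one of these graphs if that graph has a walk from $U$ to $V$, with at least two arcs, whose labels concatenate to the label of the arc. The \emph{full} (respectively, \emph{simple}) \emph{string graph} consists of the arcs of the full (respectively, simple) overlap graph that are not transitive.
\end{definition}

The next two lemmas give the combinatorial facts that we need. Characterizations of transitive arcs by their labels are well known~\cite{My05,SD10,FSG17}; we include proofs that cover both graphs.

\begin{lemma}\label{lemma:prefix}
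Let $(W,c)$ and $(V,\ell)$ be distinct overlaps of $U$, with extensions $X$ and $XY$ respectively. Then $c>\ell$, and $(V,\ell+|X|)$ is an overlap of $W$ with extension $Y\ne\varepsilon$. If $(V,\ell)$ is a maximal overlap of $U$, then $(W,c)$ is a maximal overlap of $U$ and $(V,\ell+|X|)$ is a maximal overlap of $W$.
\end{lemma}
\begin{proof}
We have $W=\suf(U,c)X$ and $V=\suf(U,\ell)XY$. If $c\le\ell$, then $W$ occurs in $V$, thus $W=V$. Comparing lengths gives $c=\ell+|Y|$, so $c=\ell$ and the two overlaps coincide. Hence $c>\ell$. String $B=\suf(U,\ell)X$ is then a proper suffix of $W$ and a prefix of $V$, so $(V,|B|)$ is an overlap of $W$, and its extension $Y$ is nonempty.

Assume that $(W,c+p)$ is an overlap of $U$ for some $p>0$, and write $W=AB$, where $|A|=c-\ell$. The prefix of $W$ of length $c+p$ is a proper suffix of $U$, and it equals $A\cdot B[1..\ell+p]=A\cdot V[1..\ell+p]$. Thus $(V,\ell+p)$ is an overlap of $U$.

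Assume instead that $(V,\ell+|X|+p)$ is an overlap of $W$ for some $p>0$. Then $V[1..\ell+|X|+p]$ is a suffix of $\suf(U,c)X$. Deleting the last $|X|$ characters of both strings shows that $V[1..\ell+p]$ is a suffix of $\suf(U,c)$, so again $(V,\ell+p)$ is an overlap of $U$. In both cases $(V,\ell)$ is not maximal.
\end{proof}

In particular, distinct overlaps of $U$ have distinct extensions. Given a reducible overlap with extension $X$, we call its \emph{witness} the overlap of $U$ whose extension is shortest among those that are a prefix of $X$. The witness is irreducible. By Lemma~\ref{lemma:prefix} it is longer than the given overlap, and it is maximal if the given overlap is maximal.

\begin{lemma}\label{lemma:arcs}
The arcs of the full string graph with threshold $\tau$ are the irreducible overlaps of length at least $\tau$. The arcs of the simple string graph are those among them that are maximal. Reversing all reads reverses the arcs of both graphs and preserves their overlap lengths.
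\end{lemma}
\begin{proof}
If an arc is transitive, the label of the first arc of the corresponding walk is a proper prefix of its label, so the overlap is reducible. Conversely, Lemma~\ref{lemma:prefix} turns a reducible overlap of length $\ell\ge\tau$ into a walk of two overlaps that spells the same label. Both are longer than $\ell$, and both are maximal if the given overlap is, so the walk belongs to the same overlap graph.

Consider now an overlap $(V,\ell)$ of $U$ with extension $X$. We claim that it is reducible iff some read has an occurrence in $UX$ that includes neither the first nor the last position. The witness of a reducible overlap gives such an occurrence. Conversely, such an occurrence lies neither inside the prefix $U$ nor inside the suffix $V$ of $UX$, since $\Reads$ is substring-free. Thus it starts before $V$ starts and it ends after $U$ ends, so it is an overlap of $U$ whose extension is a proper prefix of $X$. This condition is invariant under reversal, and so is maximality.
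\end{proof}

A string graph can be much larger than the input, and much smaller than the overlap graph:

\begin{observation}\label{obs:size}
On a constant alphabet and with $\tau=1$, there are inputs whose string graphs have $\Theta(n^2/\log^2n)$ arcs, and there are inputs whose overlap graphs have $\Theta(n^2/\log^2n)$ arcs while their string graphs have $O(n/\log n)$ arcs.
\end{observation}
\begin{proof}
Take the reads $\mathtt{a}X\mathtt{cb}$ and $\mathtt{bd}X\mathtt{f}$ for all $X\in\{\mathtt{x},\mathtt{y}\}^h$, so that $n\in\Theta(h2^h)$. The only overlaps are the $4^h$ overlaps of length one from a read of the first kind to a read of the second kind, and they are all maximal and irreducible. Adding the read $\mathtt{cbd}$ makes all of them reducible, and it creates only $2^{h+1}$ new overlaps.
\end{proof}

\section{Building blocks and techniques}

\subsection{Data structures for suffix ranks, common extensions and range minima}

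We denote by $\ISA_S[i]$ the lexicographic rank of $S[i..|S|]$ among the suffixes of a string $S$, and by $\mathtt{rank}(A,i)$ the number of ones in the first $i$ cells of a bitvector $A$. A bitvector of length $n$ can be indexed in $O(n)$ time and bits to answer $\mathtt{rank}$ queries in constant time~\cite{Cl96}. We also use the following known results.

\begin{lemma}[\cite{KK26}]\label{lemma:isa}
Given a string $S\in[0..\sigma]^n$ with $2\le\sigma<n$, we can build in $O(n)$ time and in $O(n\log\sigma)$ bits of working space a data structure of $O(n\log\sigma)$ bits that returns $\ISA_S[i]$ in constant time.
\end{lemma}

\begin{lemma}[\cite{KK19}]\label{lemma:lce}
Within the same bounds, we can build a data structure that returns the length of the longest common prefix of any two suffixes of $S$ in constant time.
\end{lemma}

\begin{lemma}[\cite{FH11}]\label{lemma:rmq}
Let $A$ be an array of $k$ elements from a totally ordered set, such that any two cells can be compared in constant time. We can build in $O(k)$ time and in $O(k)$ bits of working space a data structure of $O(k)$ bits that returns the position of a minimum of any interval of $A$ in constant time.
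\end{lemma}

Every string handled by our algorithms is a concatenation of a constant number of substrings of $T$ and copies of $\top$, and we represent it in a constant number of words. By Lemma~\ref{lemma:lce} applied to $T$, we can compare two such strings, and test whether one is a prefix of the other, in constant time.

\subsection{Successor queries on suffixes of reads}

Given a string $Z$ whose first character is in $[1..\sigma]$, let $\Succ(Z)$ be the smallest string $V\in\Reads\cup\{\top\}$ such that $V\succeq Z$. We need this function only on arguments that come from a known position of $T$, and in this case no search is required:

\begin{lemma}\label{lemma:succ}
We can build in $O(n)$ time and in $O(n\log\sigma)$ bits of working space a data structure of $O(n\log\sigma)$ bits that, given a read $W$ and the length of a nonempty suffix $S$ of $W$, returns $\Succ(S)$ and $\Succ(S\top)$ in constant time.
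\end{lemma}
\begin{proof}
Let $T'$ be the string obtained from $T$ by replacing every $\#$ with $\top$. We apply Lemma~\ref{lemma:isa} to $T$ and, after subtracting one from every character, to $T'$. For the starting position $s$ of every read, we mark position $\ISA_T[s]$ in a bitvector $\mathtt{first}$, and position $\ISA_{T'}[s]$ in a bitvector $\mathtt{first}'$. Then we store the read in cell $\mathtt{rank}(\mathtt{first},\ISA_T[s])$ of an array $\mathtt{sorted}[1..m+1]$, and we set $\mathtt{sorted}[m+1]=\top$. Since $\#$ is the smallest character, this array lists $\Reads\cup\{\top\}$ in lexicographic order. It takes $O(n\log\sigma)$ bits by Observation~\ref{obs:few}.

Let $i$ be the position at which suffix $S$ of $W$ starts in $T$. Consider a read $V$ that does not start at $i$. It is not a prefix of $S$, since $\Reads$ is substring-free, so there are two cases. If $V$ and $S$ have a mismatch, the first mismatch decides how $V$ compares to $S$ and to $S\top$, and also how the corresponding suffixes compare in $T$ and in $T'$. Otherwise $S$ is a proper prefix of $V$. Then $S\prec V\prec S\top$, and the suffix that starts at $V$ is larger than the suffix that starts at $i$ in $T$, and smaller in $T'$. If a read does start at $i$, it equals $S$.

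It follows that exactly $\mathtt{rank}(\mathtt{first},\ISA_T[i]-1)$ reads are smaller than $S$, and that exactly $\mathtt{rank}(\mathtt{first}',\ISA_{T'}[i])$ reads are smaller than $S\top$. The two successors are in the next cells of $\mathtt{sorted}$.
\end{proof}

\subsection{Removing contained reads}

\begin{lemma}\label{lemma:filter}
Given an input $T$ whose reads are not necessarily substring-free, we can delete all repeated copies of a read, and all reads that are proper substrings of other reads, in $O(n)$ time and in $O(n\log\sigma)$ bits of working space.
\end{lemma}
\begin{proof}
We delete a read by overwriting it with copies of $\#$ in a working copy of $T$. First, we delete the repeated copies of reads of length at most $\frac12\log_\sigma n$, using a bitvector with one cell for each of the $O(\sqrt n)$ possible strings. Observation~\ref{obs:few} now applies, so we can build $\mathtt{first}$ and $\mathtt{sorted}$ as in Lemma~\ref{lemma:succ}. Equal reads are adjacent in $\mathtt{sorted}$: we delete all but one copy of each, and we rebuild the data structures.

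A read $V$ is now a proper substring of another read iff it has a second occurrence in $T$. This happens iff one of the two lexicographic neighbors of the suffix of $T$ that starts at $V$ has prefix $V$. For every $i\in[1..n]$ we check whether positions $\ISA_T[i]-1$ and $\ISA_T[i]+1$ are marked in $\mathtt{first}$. For each marked position we retrieve the read $V$ from $\mathtt{sorted}$, and we flag $V$ if it occurs at $i$, using Lemma~\ref{lemma:lce}. At the end of the scan we delete all flagged reads.
\end{proof}

\section{Enumerating all irreducible overlaps}\label{sec:enumeration}

By Lemma~\ref{lemma:arcs}, navigating the full string graph amounts to solving the following problem:

\begin{problem}\label{problem:irreducible}
Given a read $U$ and a threshold $\tau\in[1..|U|-1]$, report all the irreducible overlaps of $U$ of length at least $\tau$.
\end{problem}

We first describe the index. We call \emph{anchors} the $2m$ strings $W$ and $W\top$, where $W$ ranges over $\Reads$. Given an anchor $Z\in\{W,W\top\}$, we define the array of strings
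\[
\key_Z[j]=Z[1..j]\cdot\Succ\big(Z[j+1..|Z|]\big),\qquad j\in[0..|W|-1].
\]
Informally, $\key_Z[j]$ is the smallest string, not smaller than $Z$, that can be obtained by keeping the first $j$ characters of $Z$ and continuing with a read.

\begin{lemma}\label{lemma:keys}
We can build in $O(n)$ time and in $O(n\log\sigma)$ bits of working space a data structure of $O(n\log\sigma)$ bits that, given an anchor $Z$ and an interval of $\key_Z$, returns the position and the value of a minimum of the interval in constant time.
\end{lemma}
\begin{proof}
The concatenation of all arrays $\key_Z$ has fewer than $2n$ cells, and we do not store it. A bitvector that marks the first cell of every array, and the list of such cells, convert between a cell and its pair $(Z,j)$ in constant time. The value of a cell can be computed in constant time by Lemma~\ref{lemma:succ}, and two values can be compared in constant time by Lemma~\ref{lemma:lce}. Thus we can apply Lemma~\ref{lemma:rmq} to the concatenation.
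\end{proof}

We call \emph{overlap index} the union of the data structures of Lemmas~\ref{lemma:lce}, \ref{lemma:succ} and~\ref{lemma:keys}.

Fix now a read $U$. Given a length $\ell\in[1..|U|-1]$ and a string $Y$, let $\Next_\ell(Y)$ be the smallest extension $X\succeq Y$ of an overlap of $U$ of length exactly $\ell$, or $\top$ if there is none. Note that $\top$ is larger than every extension. The index lets us handle many such values at once:

\begin{definition}
A \emph{block} is a tuple $(a,b,Z,d)$ such that $1\le a\le b<|U|$, $Z$ is an anchor, $b\le d\le|Z|$, and $Z[1..d]$ ends with $\suf(U,b)$. The \emph{values} of the block are the strings $\Next_\ell(Y)$ for $\ell\in[a..b]$, where $Y=Z[d+1..|Z|]$.
\end{definition}

\begin{lemma}\label{lemma:block}
Given the overlap index and a block, we can compute in constant time the smallest value of the block and, if it is not $\top$, the overlap of $U$ that has this value as its extension.
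\end{lemma}
\begin{proof}
Let the block be $(a,b,Z,d)$, let $P=Z[1..d]$, and let $Y=Z[d+1..|Z|]$. Consider a length $\ell\in[a..b]$, and set $S=\suf(U,\ell)$ and $j=d-\ell$. String $P$ ends with $S$, so $P=Z[1..j]\cdot S$, cell $j$ of $\key_Z$ exists, and
\[
\key_Z[j]=Z[1..j]\cdot V,\qquad\mbox{where } V=\Succ(SY).
\]
The reads that have prefix $S$ and that are not smaller than $SY$ are exactly the strings $SX$, where $X\succeq Y$ is the extension of an overlap of $U$ of length $\ell$. By (P2), they precede all other strings of $\Reads\cup\{\top\}$ that are not smaller than $SY$. There are thus two cases:
\begin{itemize}
\item If $\Next_\ell(Y)\ne\top$, then $V=S\cdot\Next_\ell(Y)$, and $\key_Z[j]=P\cdot\Next_\ell(Y)$.
\item If $\Next_\ell(Y)=\top$, then $S$ is not a prefix of $V$. By (P2), $V$ is larger than every string with prefix $S$, so $\key_Z[j]$ is larger than every string with prefix $P$.
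\end{itemize}
String $P$ is the same for all $\ell$. We use Lemma~\ref{lemma:keys} to find the position $j$ of a minimum of $\key_Z[d-b..d-a]$. If $P$ is not a prefix of $\key_Z[j]$, all values of the block are $\top$. Otherwise, the smallest value is the extension of overlap $(V,d-j)$, where $V=\Succ(Z[j+1..|Z|])$.
\end{proof}

The state of the enumeration is an array $H$ of values, whose set of indexes is always an interval $[c..|U|-1]$. Initially $H$ is empty, that is $c=|U|$.

\begin{lemma}\label{lemma:stack}
Given the overlap index, we can maintain $H$ in $O(|U|\log n)$ bits under the following operations:
\begin{itemize}
\item $\mathtt{push}(a,b,Z,d)$, where the argument is a block with $b=c-1$: stores the values of the block in the new cells $H[a..b]$;
\item $\mathtt{min}()$: returns the smallest value in $H$ and its overlap, or $\top$ if $H$ contains no other value;
\item $\mathtt{cut}(i)$: deletes all cells of index at most $i$.
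\end{itemize}
Operations $\mathtt{push}$ and $\mathtt{min}$ take constant time. Operation $\mathtt{cut}(i)$ takes amortized constant time, and it takes worst-case constant time if $i$ is the length of the overlap returned by $\mathtt{min}$.
\end{lemma}
\begin{proof}
We represent $H$ as a stack of fewer than $|U|$ blocks, stored in an array, with the smallest indexes of $H$ at the top. With every block we store the smallest value in that block and in all the blocks below it, the corresponding overlap, and the position in the stack of the block that contains it. Operation $\mathtt{push}$ computes this record from Lemma~\ref{lemma:block} and from the record of the previous top, and operation $\mathtt{min}$ reads the record at the top.

Operation $\mathtt{cut}(i)$ pops blocks as long as the top block $(a,b,Z,d)$ has $a\le i$. If the last popped block has $b>i$, it then pushes $(i+1,b,Z,d)$, which is a block with the same values on its indexes. Every operation pushes at most one block, which gives the amortized bound. If cell $i$ contains the minimum, the record at the top gives the position of the last block to be popped, so all pops can be done at once by resetting the height of the stack.
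\end{proof}

\begin{algorithm}[t]
\KwIn{The overlap index, a read $U$, a threshold $\tau\in[1..|U|-1]$.}
\KwOut{The irreducible overlaps of $U$ of length at least $\tau$.}
$\mathtt{push}(\tau,|U|-1,U,|U|)$\;
\While{$\mathtt{min}()\ne\top$}{
  $(V,\ell)\gets$ the overlap returned by $\mathtt{min}()$\;
  report $(V,\ell)$\;
  $\mathtt{cut}(\ell)$\;
  $\mathtt{push}(\tau,\ell,V\top,\ell)$\;
}
\caption{Enumerating the arcs that leave a read in the full string graph.\label{algo:full}}
\end{algorithm}

Combining the lemmas above, we obtain the main result of this section:

\begin{theorem}\label{thm:index}
The overlap index takes $O(n\log\sigma)$ bits, and it can be built in $O(n)$ time and in $O(n\log\sigma)$ bits of working space. Given the index, Algorithm~\ref{algo:full} solves Problem~\ref{problem:irreducible} in $O(|U|\log n)$ bits of working space. It spends worst-case constant time before the first report, between two reports, and after the last report.
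\end{theorem}
\begin{proof}
The bounds follow from Lemmas~\ref{lemma:keys} and~\ref{lemma:stack}, so we just need to prove correctness. We associate with the execution a string $Y$, called the \emph{cursor}, which is initially $\varepsilon$ and which becomes $X\top$ when an overlap with extension $X$ is reported. We claim that, at the beginning of every iteration:
\begin{enumerate}
\item $H[i]=\Next_i(Y)$ for all $i\in[\tau..|U|-1]$;
\item the overlaps reported so far are exactly the irreducible overlaps of length at least $\tau$ whose extension is smaller than $Y$.
\end{enumerate}
Both claims hold initially, since the values of block $(\tau,|U|-1,U,|U|)$ are the strings $\Next_i(\varepsilon)$.

Consider an iteration that reports $(V,\ell)$, with extension $X$. By the first claim, $X$ is the smallest extension, not smaller than $Y$, of an overlap of length at least $\tau$. In particular $Y\preceq X\prec X\top$, so the cursor always increases. Assume that $(V,\ell)$ is reducible, and let $X'\prec X$ be the extension of its witness. The witness is irreducible and longer than $\ell\ge\tau$, so $X'\prec Y$ by the choice of $X$, and the witness has already been reported. Then $X'\top\preceq Y\preceq X$, which contradicts (P1). Thus $(V,\ell)$ is irreducible.

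Consider any other overlap of length at least $\tau$ whose extension is in $[Y,X\top)$. Its extension is in $[X,X\top)$, so it has prefix $X$. The overlap is therefore reducible, which preserves the second claim. By Lemma~\ref{lemma:prefix} it is also shorter than $\ell$, so $\Next_i(X\top)=\Next_i(Y)$ for all $i>\ell$, and the cells that survive $\mathtt{cut}(\ell)$ remain correct. Finally, $V\top=\suf(U,\ell)\cdot X\top$, so $(\tau,\ell,V\top,\ell)$ is a block whose values are the strings $\Next_i(X\top)$ for $i\in[\tau..\ell]$. This preserves the first claim.

When the loop ends, no overlap of length at least $\tau$ has an extension $X\succeq Y$, so by the second claim the output is complete.
\end{proof}

For example, let the reads be $U=\mathtt{GGTAC}$, $\mathtt{TACC}$, $\mathtt{ACA}$, $\mathtt{ACCG}$, $\mathtt{ACT}$, $\mathtt{CAG}$, $\mathtt{CCGT}$ and $\mathtt{CGA}$, and let $\tau=1$. The execution on $U$ is as follows:
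\[
\begin{array}{c|cccc|c}
\mbox{cursor} & H[1] & H[2] & H[3] & H[4] & \mbox{report}\\\hline
\varepsilon & \mathtt{AG} & \mathtt{A} & \mathtt{C} & \top & (\mathtt{ACA},2)\\
\mathtt{A}\top & \mathtt{CGT} & \mathtt{CG} & \mathtt{C} & \top & (\mathtt{TACC},3)\\
\mathtt{C}\top & \mathtt{GA} & \mathtt{T} & \top & \top & (\mathtt{CGA},1)\\
\mathtt{GA}\top & \top & \mathtt{T} & \top & \top & (\mathtt{ACT},2)\\
\mathtt{T}\top & \top & \top & \top & \top &
\end{array}
\]
Cells $H[1..3]$ of the third row are never written. They are represented by the anchor $Z=\mathtt{TACC}\top$, for which $\key_Z[2]=\mathtt{TAC}\cdot\mathtt{GA}$, $\key_Z[1]=\mathtt{TAC}\cdot\mathtt{T}$ and $\key_Z[0]=\top$.

\section{Enumerating the irreducible overlaps that are maximal}\label{sec:maximal}

To build the simple string graph in time proportional to its own size, we must also skip the overlaps that are not maximal without visiting them. We show that maximality is just a threshold on the overlap length that varies with the cursor.

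Fix again a read $U$. For every $p\in[1..|U|-1]$, let $S_p=\suf(U,p)$, and let $\lambda_p$ be the length of the longest common suffix of $U$ and $U[2..|U|-p]$. Given a string $Y$, we define
\[
\bound(Y)=1+\max\big(\{0\}\cup\{\lambda_p : Y\in[S_p,S_p\top)\}\big).
\]

\begin{lemma}\label{lemma:maximal}
An overlap $(V,\ell)$ of $U$ with extension $X$ is maximal iff $\ell\ge\bound(X)$.
\end{lemma}
\begin{proof}
The overlap is not maximal iff there is a $p\ge1$ such that $\ell+p<|U|$ and $V=\suf(U,\ell)X$ has prefix $\suf(U,\ell+p)$. We split this prefix into its first $\ell$ and its last $p$ characters. The first part matches, with $\ell+p<|U|$, iff $\suf(U,\ell)$ is a suffix of $U[2..|U|-p]$, that is iff $\ell\le\lambda_p$. The second part matches iff $S_p$ is a prefix of $X$, that is iff $X\in[S_p,S_p\top)$.
\end{proof}

We call \emph{breakpoints} the $2(|U|-1)$ strings $S_p$ and $S_p\top$. The value of $\bound(Y)$ depends only on which breakpoints are not larger than $Y$. Thus it equals the value at the largest such breakpoint, or one if there is none.

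\begin{lemma}\label{lemma:breakpoints}
Given the overlap index and the lexicographic order of the suffixes of $U$, we can build the sorted list of all breakpoints $B$, along with the values $\bound(B)$, in $O(|U|)$ time and in $O(|U|\log n)$ bits of working space.
\end{lemma}
\begin{proof}
We compute all values $\lambda_p$ by running the Z-algorithm~\cite{Gu97} on the reverse of $U$, and by capping the result for shift $p$ at $|U|-p-1$. By (P1) and (P2), two intervals $[S_p,S_p\top)$ are nested if one suffix is a prefix of the other, and they are disjoint otherwise. We scan the strings $S_p$ in increasing order, keeping in a stack those whose interval is still open. Before processing $S_p$, we pop every string $S_q$ that is not a prefix of $S_p$, appending $S_q\top$ to the list. Then we push $S_p$ and we append it to the list. At the end we pop all remaining strings in the same way. With every element of the stack we store the largest $\lambda_q$ of that element and of those below it. After each push or pop, the value of $\bound$ at the new breakpoint is one plus the number stored at the top, or one if the stack is empty.
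\end{proof}

The enumeration will keep in $H$ only the lengths that are at least $\bound(Y)$. When $\bound$ increases, it suffices to cut $H$. When it decreases, we need the current values of a whole range of lengths that we had stopped tracking. This happens only when the cursor reaches a string $X\top$ after a report, or a breakpoint $S_p\top$. In the second case the missing values form a single block of the anchor $U\top$, as the next proof shows. In view of Section~\ref{sec:unitigs}, we also let the caller increase $\tau$ during the enumeration.

\begin{algorithm}[t]
\KwIn{The overlap index, a read $U$, its sorted breakpoints, a threshold $\tau\in[1..|U|-1]$.}
\KwOut{Irreducible maximal overlaps of $U$, as specified in Lemma~\ref{lemma:sweep}.}
$Y\gets\varepsilon$; \ $\low\gets\tau$; \ $\mathtt{push}(\tau,|U|-1,U,|U|)$\;
\While{$\tau<|U|$}{
  $B\gets$ the smallest breakpoint larger than $Y$, or $\top$ if there is none\;
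  $X\gets\mathtt{min}()$\;
  \uIf{$X\prec B$}{
    report the overlap $(V,\ell)$ with extension $X$ \tcp*{the caller may increase $\tau$}
    $Y\gets X\top$; \ $\mathtt{cut}(\ell)$; \ $\mathtt{push}(1,\ell,V\top,\ell)$; \ $\low\gets1$\;
  }
  \uElseIf{$B\ne\top$}{$Y\gets B$\;}
  \Else{\textbf{return}\;}
  $\low'\gets\max\{\tau,\bound(Y)\}$\;
  \eIf{$\low'\ge\low$}{
    $\mathtt{cut}(\low'-1)$\;
  }{
    $p\gets|B|-1$; \ $\mathtt{push}(\low',\low-1,U\top,|U|-p)$\;
  }
  $\low\gets\low'$\;
}
\caption{Enumerating the arcs that leave a read in the simple string graph.\label{algo:simple}}
\end{algorithm}

\begin{lemma}\label{lemma:sweep}
Assume that the caller of Algorithm~\ref{algo:simple} may increase $\tau$ after every report. Then:
\begin{enumerate}
\item every reported overlap is irreducible and maximal, it is reported only once, and its length is at least the value of $\tau$ at the time of the report;
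\item every irreducible maximal overlap of $U$ that is not reported is shorter than the final value of $\tau$.
\end{enumerate}
The algorithm takes $O(|U|+t)$ time and $O(|U|\log n)$ bits of working space, where $t$ is the number of reports. If we run it with no breakpoint and with $\bound$ identically equal to one, the same statements hold without the word ``maximal''.
\end{lemma}
\begin{proof}
We first prove the following invariant: at the beginning of every iteration, $\low=\max\{\tau,\bound(Y)\}$, the indexes of $H$ are $[\low..|U|-1]$, and $H[i]=\Next_i(Y)$ for all such indexes. This holds initially, since $\bound(\varepsilon)=1$.

Assume that an iteration reports $(V,\ell)$, with extension $X$. No overlap of length $i>\ell$ has its extension in $[Y,X)$, since $i\ge\low$ and $X$ is the minimum of $H$. None has its extension in $[X,X\top)$, by Lemma~\ref{lemma:prefix}. Thus the cells that survive $\mathtt{cut}(\ell)$ are correct for the new cursor $X\top$, and so are the cells of block $(1,\ell,V\top,\ell)$. At this point $H$ has all the indexes in $[1..|U|-1]$, and $\mathtt{cut}(\low'-1)$ restores the invariant.

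Assume instead that an iteration moves the cursor from $Y$ to a breakpoint $B$ without reporting. No value in $H$ is smaller than $B$, so all cells remain correct. If $\low'\ge\low$, the cut restores the invariant. Otherwise $\low>\low'\ge\tau\ge1$, so $\low=\bound(Y)=\lambda_p+1$ for some $p$ such that $Y\in[S_p,S_p\top)$. Since $\bound(B)\le\low'\le\lambda_p$, string $B$ is not in this interval, thus $S_p\top\preceq B$. But $S_p\top$ is a breakpoint larger than $Y$, so $B=S_p\top$ and $p=|B|-1$. By the definition of $\lambda_p$, string $U[1..|U|-p]$ ends with $\suf(U,\low-1)$. Therefore $(\low',\low-1,U\top,|U|-p)$ is a block, and its values are the missing strings $\Next_i(S_p\top)$ for $i\in[\low'..\low-1]$. This proves the invariant.

The cursor increases in every iteration, so no overlap is reported twice. We say that an iteration \emph{passes} an overlap if its extension is in $[Y,Y')$, where $Y$ is the old cursor and $Y'$ is the new one; for the iteration that returns, we set $Y'=\top$. We claim that an irreducible maximal overlap that is passed but not reported is shorter than the value of $\tau$ at the beginning of that iteration. Indeed, the overlaps with extension in $[X,X\top)$ that are passed after a report of $X$ are reducible, except for the reported one. Every other passed overlap has its extension in $[Y,B)$ and smaller than the minimum of $H$, so by the invariant its length is less than $\low=\max\{\tau,\bound(Y)\}$. Function $\bound$ is constant on $[Y,B)$, so by Lemma~\ref{lemma:maximal} a maximal such overlap has length at least $\bound(Y)$, and thus less than $\tau$. The algorithm ends either after passing all overlaps, or with $\tau\ge|U|$, so the second statement follows.

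A reported overlap $(V,\ell)$ has its extension $X$ in $[Y,B)$, and it has $\ell\ge\low$. Thus $\ell\ge\tau$ and $\ell\ge\bound(Y)=\bound(X)$, so it is maximal. Assume that it is reducible, and let $X'\prec X$ be the extension of its witness. The witness is irreducible, maximal, and longer than every value that $\tau$ has had so far. It is passed in the current iteration or before, so by the claim it is reported, necessarily in an earlier iteration. That iteration moved the cursor to $X'\top\succ X$, which contradicts $Y\preceq X$. This proves the first statement.

Every iteration except the last reports an overlap or moves the cursor to a new breakpoint, and it performs a constant number of operations of Lemma~\ref{lemma:stack}. We obtain $B$ and $\bound(Y)$ from a pointer that moves only forward in the list of breakpoints. The total time is thus $O(|U|+t)$.

Maximality was used only through two facts: it is equivalent to $\ell\ge\bound(X)$, and it is inherited by witnesses. If $\bound$ is identically one, the class of all overlaps has both properties, which proves the last sentence of the lemma.
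\end{proof}

\section{Building the string graph}\label{sec:building}

Lemma~\ref{lemma:breakpoints} needs the order of the suffixes of each read. Since the alphabet can be much larger than a read, we compute these orders in batches:

\begin{lemma}\label{lemma:batch}
Given the overlap index, we can produce the lexicographic order of the suffixes of every read, one read after the other, in $O(n)$ total time and in $O((\sqrt n+L)\log n)$ bits of working space.
\end{lemma}
\begin{proof}
Two suffixes of the same read compare as their values in $\ISA_T$, because the read is followed by the smallest character. We group consecutive reads into batches, closing a batch as soon as its total length reaches $\sqrt n$. There are at most $\sqrt n+1$ batches, each of total length less than $\sqrt n+L$. For every batch, we sort the pairs $(r,\ISA_T[i])$, where $i$ ranges over the positions of the reads in the batch and $r$ is the number of the read that contains $i$. Radix sort in base $\lceil\sqrt n\rceil$ makes a constant number of passes, each in time proportional to $\sqrt n$ plus the length of the batch.
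\end{proof}

\begin{theorem}\label{thm:graph}
Given a set of reads encoded in a string of length $n$ on alphabet $[0..\sigma]$, and a threshold $\tau\ge1$, we can build the full string graph, or the simple string graph, in $O(n+e)$ time and in $O(n\log\sigma+L\log n)$ bits of working space, where $e$ is the number of arcs of the graph being built.
\end{theorem}
\begin{proof}
We make the reads substring-free with Lemma~\ref{lemma:filter}, and we build the overlap index. Reads of length at most $\tau$ have no outgoing arc. For the full graph we run Algorithm~\ref{algo:full} on every other read. For the simple graph we use Lemmas~\ref{lemma:batch} and~\ref{lemma:breakpoints} to compute the breakpoints of each such read, and we run Algorithm~\ref{algo:simple} without ever changing $\tau$. We write every reported overlap $(V,\ell)$ of a read $U$ as the triplet $(U,V,\ell)$. By Lemma~\ref{lemma:arcs}, Theorem~\ref{thm:index} and Lemma~\ref{lemma:sweep}, these are exactly the arcs of the graph, and the time spent on $U$ is proportional to at most $|U|$ plus its out-degree.
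\end{proof}

Reads from double-stranded DNA are handled as usual, by appending the reverse complement of every read to $T$, which doubles $n$. The substring-free set that results is closed under reverse complement, and identifying each read with its reverse complement gives the bidirected graph of~\cite{My05}. Note also that, by Lemma~\ref{lemma:arcs}, an overlap index of the reversed reads lists the arcs that \emph{enter} a read within the same bounds.

\section{Building the unitigs}\label{sec:unitigs}

An arc from $U$ to $V$ in a string graph is \emph{unambiguous} if it is the only arc that leaves $U$ and the only arc that enters $V$. The unambiguous arcs partition the reads into disjoint paths and cycles, called \emph{unitigs}, where a path may consist of a single read. A unitig spells its first read followed by the labels of its arcs, so the strings spelled by all unitigs have total length $O(n)$.

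By Observation~\ref{obs:size}, building the graph just to extract its unitigs can take almost quadratic time. We can avoid this, and we can also postpone the choice of the threshold:

\begin{theorem}\label{thm:unitigs}
For either kind of string graph, we can compute in $O(n)$ time and in $O(n\log\sigma+L\log n)$ bits of working space a list of at most $m$ arcs, each with an interval of integers, such that the following holds for every $\tau\ge1$: the unambiguous arcs of the string graph with threshold $\tau$ are exactly the arcs in the list whose interval contains $\tau$. Given the list and any $\tau$, the unitigs can be built in $O(m)$ time and spelled in $O(n)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:arcs}, the string graph with threshold $\tau$ consists of the arcs of length at least $\tau$ of the string graph $G$ with threshold one. Let $\ell_1(U)\ge\ell_2(U)$ be the two largest overlap lengths, counted with multiplicity, among the arcs that leave $U$ in $G$, where a missing arc counts as zero. Then $U$ has out-degree one at threshold $\tau$ iff $\ell_2(U)<\tau\le\ell_1(U)$.

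To compute these lengths for a read with $|U|>1$, we run the variant of Algorithm~\ref{algo:simple} that corresponds to the kind of graph, starting from $\tau=1$. We maintain the two largest reported lengths $x_1\ge x_2$, initially zero, and an overlap of length $x_1$. After every report we update them and we set $\tau=x_2+1$. By the first statement of Lemma~\ref{lemma:sweep}, every report is a new arc of $G$ longer than $x_2$, so it increases $x_1+x_2$. There are thus fewer than $2|U|$ reports, and the run takes $O(|U|)$ time. By the second statement, every arc that is not reported has length at most the final value of $x_2$. It follows that $x_1=\ell_1(U)$ and $x_2=\ell_2(U)$ at the end. Using Lemmas~\ref{lemma:batch} and~\ref{lemma:breakpoints} for the breakpoints, all reads are processed in $O(n)$ time.

We repeat the computation on the reversed reads. For every read $V$, this gives a longest arc that enters $V$, and the second largest length $\ell_2'(V)$ of an arc that enters $V$. An arc $(U,V,\ell)$ is unambiguous at threshold $\tau$ iff it is the arc recorded for $U$, it is the arc recorded for $V$, and
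\[
\max\{\ell_2(U),\ell_2'(V)\}<\tau\le\ell.
\]
We output every arc that is recorded at both ends, along with this interval. The records take a constant number of words per read, which fits in $O(n\log\sigma)$ bits by Observation~\ref{obs:few}. Given $\tau$, a scan of the list assigns to every read at most one successor and one predecessor, and following such pointers yields the unitigs.
\end{proof}

\end{document}
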